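\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Coalitions, majority rule, and non-existence of the competitive solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The competitive solution of McKelvey, Ordeshook and Winer (1978) predicts which coalitions form in a committee, and what they propose, when majority rule has no core. We ask whether it always exists in its principal application: an odd number of voters, simple majority rule and Euclidean preferences. The answer is no. In every dimension $d\geq 3$ there is a non-empty open set of five-voter committees with no competitive solution. Five is the smallest odd number of voters for which this can happen.
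\end{abstract}

\newpage

\section{Introduction}

\begin{quote}
``\dots standard solution concepts are inadequate either because they are undefined or they fail to exist \dots\ The Competitive Solution seeks to avoid these problems \dots''

\citep{mow1978}
\end{quote}

A committee that decides several issues by majority rule rarely has a policy that no majority wishes to overturn \citep{plott1967}. Committees reach decisions all the same, and a theory of committees should say which. \citet{mow1978} gave an influential answer. Potential majorities compete for the voters they have in common. Each bids for those voters with a policy, and the bidding stops when no majority can outbid a rival without being outbid itself. The proposals on the table at that point form a \emph{competitive solution}.

The concept uses only ordinal preferences, and it predicts coalitions as well as policies. Its authors illustrated and tested it on five-person spatial committees, and it became part of the textbook theory of voting \citep{ordeshook1986}. Solutions, however, have been found example by example. To our knowledge it has remained open whether one exists in every committee with an odd number of voters and Euclidean preferences.

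We settle this question in the negative. Our main result exhibits five-voter committees, deciding on three issues, that have no competitive solution. The failure persists when all five ideal points are moved slightly, in three or more dimensions. So there is no general existence theorem for Euclidean committees, and no generic one either. The result also rules out an existence theorem for any wider class of preferences, such as the smooth and strictly concave ones. It does not decide the case of exactly two issues.

Section~\ref{sec:sketch} explains the idea informally. Section~\ref{sec:model} gives the definitions and the committee, and section~\ref{sec:results} states three theorems. Section~\ref{sec:illustrations} illustrates the obstruction, section~\ref{sec:discussion} relates it to the literature, and section~\ref{sec:conclusion} concludes. The main proof is in the Appendix.

\section{An informal sketch of the problem and of our construction}
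\label{sec:sketch}

Two of our five voters, $a$ and $b$, have almost the same ideal point. We call them the \emph{twins}. The other three, $1$, $2$ and $3$, are the \emph{outsiders}.

Suppose first that the twins agree exactly. They need one outsider to form a majority, while the outsiders can form a majority by themselves. The natural outcome has four proposals. The outsiders propose a compromise $x_O$. For each $i$, the twins and outsider $i$ propose a point $x_i$ that concedes just enough to match what $i$ gets from $x_O$. The compromise is placed so that the three concessions cost the twins the same.

Now separate the twins slightly. They can no longer both be indifferent among $x_1$, $x_2$ and $x_3$. A twin who has a favourite can propose it together with two outsiders, and there are two ways of choosing them. Only one coalition is in a position to answer either challenge. We arrange the outsiders so that it needs a different proposal for each, whereas it is allowed only one.

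The difficulty in turning this into a proof is that a solution need not resemble the natural one. It might use any of the sixteen majorities, including those with four or five members, and its proposals might be far apart. We deal with this by making the gains from compromise very unequal across the three pairs of outsiders. Taking the pairs in decreasing order of these gains, we force the natural coalitions into any solution one at a time.

\section{The competitive solution in spatial committees}
\label{sec:model}

\subsection{The setup}

A \emph{committee} consists of a set $N$ with an odd number of voters and an ideal point $p_i\in\R^d$ for each $i\in N$. Voter $i$ strictly prefers $y$ to $x$ if $|y-p_i|<|x-p_i|$. A \emph{coalition} always means a set of more than half of the voters, so any two coalitions intersect. A \emph{proposal} is a pair $(x;C)$, where $x\in\R^d$ and $C$ is a coalition.

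For non-empty $S\subseteq N$, let $H(S)$ be the convex hull of the ideal points of $S$. We use two standard facts.
\begin{itemize}
\item[(P1)] If $x\notin H(S)$, every member of $S$ strictly prefers the projection of $x$ onto $H(S)$ to $x$.
\item[(P2)] If $y\in H(S)$ and every member of $S$ weakly prefers $x$ to $y$, then $x=y$.
\end{itemize}
The first is a property of projections onto convex sets. For the second, write $y=\sum\lambda_ip_i$ and note that $\sum\lambda_i|x-p_i|^2=|x-y|^2+\sum\lambda_i|y-p_i|^2$.

\subsection{The competitive solution}

The following definitions are those of \citet{mow1978}, stated for majority rule.

\begin{definition}[Viability]
A proposal $(y;D)$ \emph{beats} $(x;C)$ if every voter in $C\cap D$ strictly prefers $y$ to $x$. A proposal is \emph{viable} in a set $K$ of proposals if no member of $K$ beats it.
\end{definition}

\begin{definition}[Competitive solution]
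A non-empty set $K$ of proposals is \emph{balanced} if each coalition has at most one proposal in $K$ and every member of $K$ is viable in $K$. A proposal \emph{upsets} $K$ if it is viable in $K$ and beats some member of $K$. A \emph{competitive solution} is a balanced set that no proposal upsets.
\end{definition}

In other words, the proposals on the table do not beat one another, and any challenger that beats one of them is itself beaten by one of them. We say that the latter \emph{answers} the challenger. Since a coalition has at most one proposal in $K$, we often let the coalition stand for its proposal.

\begin{lemma}\label{lem:basic}
Let $K$ be a competitive solution. If $(x;C)\in K$, then $x\in H(C)$. If two coalitions of $K$ have exactly one voter in common, that voter is indifferent between their proposals.
\end{lemma}

\begin{proof}
If $x\notin H(C)$, let $y$ be its projection onto $H(C)$. Then $(y;C)$ beats $(x;C)$ by (P1). An answer to $(y;C)$ would also beat $(x;C)$, contrary to balancedness. The second claim holds because neither proposal beats the other.
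\end{proof}

\subsection{A committee with twins}

Let $N=\{1,2,3,a,b\}$, and write $O=\{1,2,3\}$ and $I_i=\{a,b,i\}$. We regard $\R^3$ as a subspace of $\R^d$. The outsiders' ideal points are
\[
p_1=10^4\,(9999,\,200,\,0),\qquad
p_2=10^4\,(-10001,\,0,\,0),\qquad
p_3=(9999,\,0,\,200).
\]
Let $L_i=|p_i|$ and $n_i=p_i/L_i$. Then $L_3=10001$ and $L_1=L_2=10^4L_3$. The vectors $n_i$ are linearly independent, and
\begin{equation}\label{eq:angles}
\ip{n_1}{n_2}=\ip{n_3}{n_2}<\ip{n_1}{n_3}.
\end{equation}
For $\eps\geq 0$, the committee $\Gamma(\eps)$ has these outsiders, and twins at
\[
p_a=\eps w,\qquad p_b=0,\qquad\text{where } w=\tfrac{10001}{200}\,(0,-1,10).
\]
The numbers $\delta_i=\ip{w}{n_i}$ are $(\delta_1,\delta_2,\delta_3)=(-1,0,10)$.

We measure an outsider's utility by her \emph{gain} relative to the origin,
\[
g_i(y)=L_i-|y-p_i|.
\]
We have $|g_i(y)|\leq|y|$, and $g_i(y)=|y|$ exactly on the segment $[0,p_i]$. Put $\Delta_{ij}=L_i+L_j-|p_i-p_j|$. Then $g_i+g_j\leq\Delta_{ij}$, with equality exactly on $[p_i,p_j]$. The next lemma collects the arithmetic that we need.

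\begin{lemma}\label{lem:geometry}
Let $h=600$.
\begin{enumerate}
\item[(i)] $0<\Delta_{23}\leq2$, \ $10000<\Delta_{12}<10001$, \ and \ $\Delta_{13}>19997$.
\item[(ii)] $g_3(y)\leq g_1(y)+5$ for all $y$.
\item[(iii)] If $g_3(y)\geq0$, and either $g_2(y)\geq0$ or $g_1(y)\leq0$, then $|y|\leq h$.
\item[(iv)] Infinitely many points of the triangle $H(O)$ give all three outsiders a positive gain.
\item[(v)] If $y$ lies on a side of $H(O)$ and $g_2(y)>0$, then $g_1(y)<0$ or $g_3(y)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_2+9999\leq|p_2-p_3|<L_2+L_3$ and $|p_1-p_2|=10^4\sqrt{20001^2-1}$. Also $|p_1-p_3|^2=(L_1-L_3)^2+8\cdot10^8$ with $L_1-L_3=10^8-1$, so $|p_1-p_3|<L_1-L_3+5$. These give (i) and, by the triangle inequality, (ii).

Note that $g_i(y)$ has the sign of $2\ip{y}{p_i}-|y|^2$. The two cases of (iii) therefore give, respectively,
\[
|y|^2\leq2\ip{y}{p_3+10^{-4}p_2}
\quad\text{and}\quad
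(1-10^{-4})|y|^2\leq2\ip{y}{p_3-10^{-4}p_1}.
\]
The vectors on the right are $(-2,0,200)$ and $(0,-200,200)$. Both are shorter than $283$, which proves (iii).

For (iv), take the points of $H(O)$ near the projection of the origin and use (P1). For (v), $g_2(y)>0$ makes the first coordinate of $y$ negative, so $y\notin[p_1,p_3]$. On the other two sides the second or the third coordinate vanishes. Hence $\ip{y}{p_1}<0$ or $\ip{y}{p_3}<0$.
\end{proof}

\section{Existence and non-existence}
\label{sec:results}

We begin with two familiar cases in which a solution exists. We include them only to show where a counterexample cannot lie.

\begin{theorem}[Benchmark cases]\label{thm:benchmark}
A competitive solution exists if $d=1$ or if there are three voters.
\end{theorem}

\begin{proof}
If $d=1$ and $x$ is the median ideal point, no majority strictly prefers another point to $x$ \citep{black1948}. So nothing beats $(x;N)$, and $\{(x;N)\}$ is a competitive solution.

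With three voters, the triangle inequality gives $r_1,r_2,r_3\geq0$ with $r_i+r_j=|p_i-p_j|$. Let $\{i,j\}$ propose the point $x_{ij}$ at distance $r_i$ from $p_i$ and $r_j$ from $p_j$. These three proposals are balanced. A viable proposal of $\{i,j\}$ must be within $r_i$ of $p_i$ and within $r_j$ of $p_j$, so it is $x_{ij}$ and beats none of them. A proposal of $N$ beats none of them by (P2).
\end{proof}

A solution also exists in our committee when the twins agree exactly.

\begin{theorem}[Identical twins]\label{thm:twins}
The committee $\Gamma(0)$ has a competitive solution with coalitions $O$, $I_1$, $I_2$ and $I_3$.
\end{theorem}

\begin{proof}
Let $x$ maximize $\min_ig_i$, with value $\rho$. By Lemma~\ref{lem:geometry}(i) and (iv), $0<\rho\leq1$. Let $S$ be the set of outsiders with $g_i(x)=\rho$. Then $x\in H(S)$, since otherwise a small move towards $H(S)$ would raise the minimum. Lemma~\ref{lem:geometry}(v) now gives $S=O$. So $(x;O)$ and the three proposals $(\rho n_i;I_i)$ are balanced.

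Let $(y;D)$ be viable. If $D=O$, viability against each $I_i$ gives $g_i(y)\geq\rho$. Then $y=x$ by (P2), and it beats nothing. Otherwise $D$ contains a twin. Viability against $O$ gives $|y|\geq\rho$, so $(y;D)$ beats no $I_i$. If it beat $O$, we would have $|y|>\rho$, and by (P2) some outsider $k$ would lie outside $D$. Then $I_k$ would beat $(y;D)$, a contradiction.
\end{proof}

Our main result is that a small disagreement between the twins leaves no solution at all.

\begin{theorem}[Non-existence]\label{thm:main}
Let $d\geq3$. There is an $\eps_0>0$ with the following property. If $0<\eps<\eps_0$, and each of five voters has an ideal point in $\R^d$ within $\eps^2$ of her ideal point in $\Gamma(\eps)$, then the committee has no competitive solution. In particular, the five-voter committees without a competitive solution contain a non-empty open set.
\end{theorem}

The full proof is in the Appendix. In outline, we suppose that solutions exist along a sequence $\eps\to0$ and argue in two parts.

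The first part studies the limits of these solutions. We show that each outsider is left out of some proposal near the origin. This caps what an outsider can gain in a coalition that omits another outsider. If the caps of $i$ and $j$ add up to less than $\Delta_{ij}$, they have a compromise that only $I_k$ can answer. Applying this to $\{1,3\}$, $\{1,2\}$ and $\{2,3\}$ in turn shows that every solution contains the four coalitions of Theorem~\ref{thm:twins}, and that its other proposals lie near theirs.

The second part works at the scale of $\eps$. One twin must prefer one of the three points $x_i$ to the other two by a margin of order $\eps$. Near a tangency of indifference surfaces, this margin pays for a sideways move of order $\sqrt\eps$. We use such a move to build a challenger that nothing answers.

\subsection{Discussion of the assumptions}

\subsubsection{The policy space}

Nothing depends on $\R^d$ being unbounded. If $(y;D)$ upsets $K$, then so does the proposal obtained by projecting $y$ onto $H(D)$. Theorem~\ref{thm:main} therefore holds for every policy space that contains the convex hull of the ideal points. For the same reason it holds if proposals must be Pareto optimal for the coalitions that make them.

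\subsubsection{The size of coalitions}

We allow a solution to use coalitions of any size. Apart from Lemma~\ref{lem:basic}, where a coalition improves on its own proposal, every challenger in the proof has three members. So the theorem also holds when only minimal majorities may propose.

\subsubsection{One proposal for each coalition}

This requirement is part of the original definition, and the last step of the proof uses it in an essential way. We make no claim about variants in which a coalition may keep several proposals on the table.

\subsubsection{The number of voters and of issues}

By Theorem~\ref{thm:benchmark}, five is the smallest odd number of voters for which existence can fail. Our construction needs three issues. In the plane, three distinct directions satisfying \eqref{eq:angles} would put the twins inside the outsiders' triangle, and the outsiders could not all gain at the twins' expense.

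\section{Illustrations}
\label{sec:illustrations}

This section follows the most natural attempt to adapt the solution of Theorem~\ref{thm:twins} to $\Gamma(\eps)$. It is not part of the proof.

\subsection{Four proposals}

Suppose that $x_O$ is adjusted so that twin $b$ is indifferent among $x_1$, $x_2$ and $x_3$, each at distance $\beta$ from her. To first order, the twins' distances are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $x_1$ & $x_2$ & $x_3$\\ \hline
$a$ & $\beta+\eps$ & $\beta$ & $\beta-10\eps$\\ \hline
$b$ & $\beta$ & $\beta$ & $\beta$\\ \hline
\end{tabular}
\end{center}
The four proposals are balanced, but $a$ strictly prefers $x_3$. So $(x_3;\{a,2,3\})$ beats $I_1$ and $(x_3;\{a,1,3\})$ beats $I_2$. None of the four answers either challenger.

\subsection{A fifth proposal}

The coalition $\{b,1,2\}$ meets the first challenger in voter 2 and the second in voter 1. If it proposes $x_2$, it answers the first. It does not answer the second, because voter 1 prefers $x_3$ to $x_2$ by \eqref{eq:angles}.

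If it proposes $x_1$, it answers the second challenger. By \eqref{eq:angles}, voter 2 is indifferent between $x_1$ and $x_3$ up to a term of order $\eps$, so it might seem to answer the first as well. But $a$ can spend part of her advantage on moving $x_3$ towards voter 2 by a distance of order $\sqrt\eps$. Twin $b$ has no advantage to spend in reply.

\section{Discussion}
\label{sec:discussion}

\subsection{The competitive solution}

\citet{mow1978} relate their concept to the core, to stable sets and to the bargaining set, and report experiments that support it. Later experiments were less favourable \citep{mo1983}. That work concerns the accuracy of the prediction in committees where a solution is known. Theorem~\ref{thm:main} shows that in other committees of the same size and with Euclidean preferences there is no prediction to test.

\subsection{Concepts with existence theorems}

\citet{stefanescu1994,stefanescu1996} changes the definition to obtain the \emph{uniform competitive solution}, and proves that it exists in large classes of games. The aspiration approach of \citet{bennett1983} and \citet{bennettzame1988} also predicts coalitions together with payoffs. These are different concepts, so their existence theorems do not conflict with ours. Our result shows that some change of definition is necessary if existence is wanted for all Euclidean committees.

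\subsection{Stable sets}

The solution in Theorem~\ref{thm:twins} is the spatial counterpart of the main simple solution that \citet{vnm1944} give for a game with one major player and several minor ones. \citet{lucas1968} showed that stable sets need not exist. A stable set must dominate every outcome outside it, whereas a competitive solution need only answer the proposals that attack it. In this respect it resembles an admissible set in the sense of \citet{dung1995}. Lucas's argument starts from a non-empty core, which every stable set must contain. The first part of our proof has to locate the solution without such a starting point.

\section{Conclusion}
\label{sec:conclusion}

The competitive solution can fail to exist with five voters, simple majority rule and Euclidean preferences, and it fails on an open set of ideal points. The cause is a small disagreement between two voters who would otherwise act as a bloc.

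Two questions remain. Does every Euclidean committee in the plane, with an odd number of voters, have a competitive solution? And is there a counterexample for every odd number of voters greater than five? Our construction answers neither.

\section*{Appendix}

\subsection*{A lemma on three voters}

\begin{lemma}\label{lem:three}
Let $S$ be a set of three voters, and let a point $z_t$ be given for each $t\in S$. There is a $y\in H(S)$ such that, for each $t\in S$, some member of $S\setminus\{t\}$ weakly prefers $y$ to $z_t$.
\end{lemma}

\begin{proof}
Let $R_i=\min_{t\neq i}|z_t-p_i|$. It is enough to find $i\neq j$ with
\[
R_i+|z_i-p_j|\geq|p_i-p_j|,
\]
for then some $y\in[p_i,p_j]$ is within $R_i$ of $p_i$ and within $|z_i-p_j|$ of $p_j$.

Choose for each voter an index that attains her minimum. If two voters $i,j$ choose the same index, then $R_i+|z_i-p_j|\geq R_i+R_j\geq|p_i-p_j|$. Otherwise we may name the voters so that $R_i=|z_j-p_i|$, $R_j=|z_k-p_j|$ and $R_k=|z_i-p_k|$. By the triangle inequality,
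\[
(R_i+|z_i-p_j|)+(R_j+|z_j-p_k|)+(R_k+|z_k-p_i|)
\]
is at least $|p_i-p_j|+|p_j-p_k|+|p_k-p_i|$. So one of the pairs $(i,j)$, $(j,k)$, $(k,i)$ is as required.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

Suppose that the theorem is false. Then along some sequence $\eps\to0$ there are committees with ideal points
\[
q_i=p_i+O(\eps^2)\ \ (i\in O),\qquad q_a=\eps w+O(\eps^2),\qquad q_b=O(\eps^2),
\]
each with a competitive solution $K$. We suppress the dependence on $\eps$ and pass to subsequences freely. Statements about these committees are meant for all sufficiently small $\eps$ in the sequence.

We may assume that $K=\{(x_C;C):C\in\cC\}$ for a fixed family $\cC$. By Lemma~\ref{lem:basic} the points $x_C$ are bounded, so we may also assume that $x_C\to\bar x_C$. Strict preferences in $\Gamma(0)$ persist for small $\eps$. The limit proposals therefore have the following properties in $\Gamma(0)$.
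\begin{itemize}
\item[(L1)] For all $C,C'\in\cC$, some voter in $C\cap C'$ weakly prefers $\bar x_C$ to $\bar x_{C'}$.
\item[(L2)] If $(y;D)$ beats some $(\bar x_C;C)$, there is a $C'\in\cC$ such that every voter in $C'\cap D$ weakly prefers $\bar x_{C'}$ to $y$. We call $C'$ a \emph{limit answer}.
\end{itemize}
Call a point \emph{new} if it differs from all the finitely many $\bar x_C$. By (P2), if $y$ is new and $y\in H(S)$ in $\Gamma(0)$ for some $S\subseteq D$, then no limit answer to $(y;D)$ contains $S$.

\bigskip
\noindent\textit{First part: the location of the proposals.}

\medskip
\noindent\textbf{Step 1:} \emph{Every outsider is omitted by some coalition in $\cC$.}

Suppose that outsider $i$ belongs to every $C\in\cC$. Each three-member $C\in\cC$ then has $x_C=q_i$, since otherwise $(q_i;(N\setminus C)\cup\{i\})$ upsets $K$.

Moreover, $\bar x_C=p_i$ for some $C\in\cC$. If not, take the limit point $\bar x_C$ that $i$ likes best. If it is outside $[0,p_i]$, let $y$ be its projection onto that segment and let $D=I_i$. If it is on the segment, it is outside the triangle $H(O)$; let $y$ be its projection onto the triangle and let $D=O$. In both cases $(y;D)$ beats $(\bar x_C;C)$, and $i$ strictly prefers $y$ to every limit point. This contradicts (L2). Fix $C_0\in\cC$ with $\bar x_{C_0}=p_i$.

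Choose an outsider $j$ with $g_j(p_i)<0$: take $j=2$ if $i\neq2$, and $j=1$ otherwise. Every member of $I_j$ strictly prefers all points near the origin to $p_i$. So a proposal of $I_j$ near the origin beats $C_0$, and no three-member coalition answers it, either in the limit or for small $\eps$.

Apply (L2) to $(sn_j;I_j)$, where $s>0$ is small and $sn_j$ is new. A limit answer has at least four members, so it contains a twin and cannot also contain $j$. Hence $N\setminus\{j\}\in\cC$ and $|\bar x_{N\setminus\{j\}}|\leq s$. Letting $s\to0$ gives $\bar x_{N\setminus\{j\}}=0$.

Now apply Lemma~\ref{lem:three} to $S=I_j$ in the actual committee. Take $z_t=x_{N\setminus\{t\}}$ if $N\setminus\{t\}\in\cC$, and any point otherwise. Some twin weakly prefers the resulting point $y$ to $z_j$, so $y\to0$. Thus $(y;I_j)$ beats $C_0$ and no three-member coalition answers it. No coalition containing $I_j$ answers it, by (P2). The only remaining coalitions are the sets $N\setminus\{t\}$ with $t\in I_j$, and the choice of $y$ excludes them. So $K$ is upset, a contradiction.

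\medskip
By Step 1 we may define, for each outsider $i$,
\[
d_i=\min\{|\bar x_C|:C\in\cC,\ i\notin C\}.
\]
Put $v_i=g_i(\bar x_O)$ if $O\in\cC$, and $v_i=0$ otherwise.

\medskip
\noindent\textbf{Step 2:} \emph{We have $d_i\leq h$ for every outsider $i$, and}
\begin{equation}\label{eq:dv}
d_i\leq\max\{v_i,0\}\qquad\text{whenever }v_i<L_i.
\end{equation}

If \eqref{eq:dv} fails, choose $s$ with $\max\{v_i,0\}<s<\min\{d_i,L_i\}$ and $sn_i$ new. In the limit, $(sn_i;I_i)$ beats every coalition in $\cC$ that omits $i$. A limit answer must therefore contain $i$. It cannot also contain a twin, and it is not $O$ because $s>v_i$. This contradicts (L2) and proves \eqref{eq:dv}.

If $O\notin\cC$, then \eqref{eq:dv} gives $d_i=0$ for all $i$. So let $O\in\cC$. If $v_2,v_3\geq0$, then $|\bar x_O|\leq h$ by Lemma~\ref{lem:geometry}(iii), and \eqref{eq:dv} gives the claim.

Otherwise $v_i<0$ for some $i$, and so $d_i=0$. Comparing a coalition that attains $d_i$ with $O$, (L1) gives an outsider $j\neq i$ with $v_j\leq0$. Hence $d_j=0$ too. Let $k$ be the third outsider, let $C$ attain $d_k$, and assume $d_k>0$.

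Compare $C$ with a coalition that attains $d_i$. By (L1), a common member weakly prefers $\bar x_C$ to the origin. This member is not a twin, nor $i$, nor $k$. So $g_j(\bar x_C)\geq0$. In the same way $g_i(\bar x_C)\geq0$. By (L1) again, some outsider in $C$ weakly prefers $\bar x_O$ to $\bar x_C$. It is not $i$, because $v_i<0$. So it is $j$, and
\[
v_j=g_j(\bar x_C)=0.
\]
If $k=1$, or if $k=2$ and $j=1$, Lemma~\ref{lem:geometry}(iii) applied to $\bar x_C$ gives $d_k\leq h$. If $\{j,k\}=\{2,3\}$, then $v_k\leq\Delta_{23}\leq2$. If $k=3$ and $j=1$, then $v_k\leq5$ by Lemma~\ref{lem:geometry}(ii). In these last cases \eqref{eq:dv} gives $d_k\leq h$.

\medskip
\noindent\textbf{Step 3:} \emph{The family $\cC$ contains $O$, $I_1$, $I_2$ and $I_3$. There is a $\rho\in(0,1)$ such that $\bar x_{I_i}=\rho n_i$ and $v_i=\rho$ for all $i$, and $|\bar x_C|=\rho$ whenever $C\in\cC$ omits an outsider.}

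We first make three observations. In each of them $\{i,j,k\}=O$.

(a) \emph{If $C\in\cC$ contains $i$ but not $j$, then $g_i(\bar x_C)\leq\Delta_{ik}+h$.} This is clear if $|\bar x_C|\leq h$. Otherwise compare $C$ with a coalition $C'$ that attains $d_i$. The common member who weakly prefers $\bar x_C$ can only be $k$. So $g_k(\bar x_C)\geq g_k(\bar x_{C'})\geq-h$, and the bound follows.

(b) \emph{If $I_k\in\cC$, then $\bar x_{I_k}=d_kn_k$, and $|\bar x_C|=d_k$ for every $C\in\cC$ that omits $k$. If also $O\in\cC$, then $v_k=d_k$.} Indeed, $\bar x_{I_k}\in[0,p_k]$ by Lemma~\ref{lem:basic}. A coalition that omits $k$ meets $I_k$ only in twins, and $O$ meets it only in $k$. Now apply (L1) in both directions.

(c) \emph{Suppose that $m_i<L_i$ and $m_j<L_j$ satisfy $m_i+m_j<\Delta_{ij}$ and $d_k\leq\min\{m_i,m_j\}$. Suppose also that $g_i(\bar x_C)\leq m_i$ whenever $C\in\cC$ contains $i$ but not $j$, and likewise with $i$ and $j$ exchanged. Then $I_k\in\cC$.} To see this, choose a new $y\in[p_i,p_j]$ with $g_i(y)>m_i$ and $g_j(y)>m_j$. In the limit, $(y;O)$ beats a coalition that attains $d_k$. A limit answer cannot contain both $i$ and $j$, because $y$ is new. By hypothesis it cannot contain exactly one of them. So it is $I_k$.

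We now apply (c) three times. For the pair $\{1,3\}$, (a) allows $m_1=\Delta_{12}+h$ and $m_3=\Delta_{23}+h$. Their sum is below $11203<\Delta_{13}$. So $I_2\in\cC$.

For the pair $\{1,2\}$, (b) allows $m_1=h$ and (a) allows $m_2=\Delta_{23}+h$. Their sum is at most $1202<\Delta_{12}$. So $I_3\in\cC$. Since $I_3$ omits 2, (b) gives $d_2=d_3$. Call this number $\rho$.

For the pair $\{2,3\}$, (b) allows $m_2=m_3=\rho$, and $d_1\leq\rho$ because $I_2$ omits 1. We must check that $2\rho<\Delta_{23}$. This is clear if $\rho=0$. If $\rho>0$, then $O\in\cC$ by \eqref{eq:dv}, and $v_2=v_3=\rho$ by (b). So $2\rho\leq\Delta_{23}$, and equality would put $\bar x_O$ on $[p_2,p_3]$. Lemma~\ref{lem:geometry}(v) would then give $v_1<0$, and hence $d_1=0$. But $O$ would beat a coalition that attains $d_1$, contrary to (L1). So (c) applies and $I_1\in\cC$. By (b), $d_1=\rho$.

Finally, suppose that $\rho=0$. By Lemma~\ref{lem:geometry}(iv), there is a new $y\in H(O)$ at which all gains are positive. In the limit, $(y;O)$ beats every coalition in $\cC$ that omits an outsider, since all of them propose the origin. No limit answer contains all of $O$. This contradicts (L2). So $\rho>0$ and $O\in\cC$. Also $\rho<\Delta_{23}/2\leq1$, and the remaining claims follow from (b).

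\medskip
We return to the actual committees. Write $x_i=x_{I_i}$. By Lemma~\ref{lem:basic}, $|x_i-q_i|=|x_O-q_i|$. Call this distance $r_i$, and let $B_i$ be the closed ball with centre $q_i$ and radius $r_i$. Say that $C\in\cC$ \emph{sits at $i$} if $i\in C$, $x_C\in B_i$ and $\bar x_C=\rho n_i$. Since $g_j(\rho n_i)<\rho$ for $j\neq i$, we have:
\begin{itemize}
\item[(S)] If $\bar x_C=\rho n_i$, each outsider $j\neq i$ strictly prefers every point of $B_j$ to $x_C$.
\end{itemize}

\noindent\textbf{Step 4:} \emph{Every $C\in\cC$ either sits at some $i$, or contains $O$ and has $x_C=x_O$.}

Suppose that $|\bar x_C|\leq\rho$. By (L1) some outsider $i\in C$ has $g_i(\bar x_C)\geq\rho$, so $\bar x_C=\rho n_i$. As $O$ does not beat $C$, (S) gives $x_C\in B_i$.

Suppose instead that $|\bar x_C|>\rho$. Then $O\subseteq C$ by Step 3, and both twins strictly prefer each $x_k$ to $x_C$. As $I_k$ does not beat $C$, we get $x_C\in B_k$ for every $k$. So $x_C=x_O$ by (P2).

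\bigskip
\noindent\textit{Second part: a challenger with no answer.}

\medskip
\noindent\textbf{Step 5:} \emph{The twins rank $x_1,x_2,x_3$ in opposite orders.}

Let $\alpha_i=|x_i-q_a|$ and $\beta_i=|x_i-q_b|$. For any sequence of points $x\to\rho n_i$,
\begin{equation}\label{eq:diff}
|x-q_b|-|x-q_a|=\delta_i\eps+o(\eps).
\end{equation}
Hence, for $i<j$,
\begin{equation}\label{eq:sum}
(\alpha_i-\alpha_j)+(\beta_j-\beta_i)=(\delta_j-\delta_i)\eps+o(\eps)>0.
\end{equation}
If one bracket on the left were negative, the other would be positive, and one of $I_i$, $I_j$ would beat the other. So
\[
\alpha_1\geq\alpha_2\geq\alpha_3,\qquad\beta_1\leq\beta_2\leq\beta_3,
\]
and all six numbers differ from one another by $O(\eps)$.

We record some estimates. Let $V_i(x)=r_i-|x-q_i|$ be the depth of $x$ in $B_i$. By Lemma~\ref{lem:basic}, $x_i$ is within $O(\eps)$ of the segment $[q_a,q_i]$. It also stays away from both ends of that segment. So $\alpha_i+r_i=|q_a-q_i|+O(\eps^2)$, and similarly for $b$. By the triangle inequality, every point $x$ satisfies
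\begin{equation}\label{eq:depth}
|x-q_a|\geq\alpha_i+V_i(x)-O(\eps^2),\qquad
|x-q_b|\geq\beta_i+V_i(x)-O(\eps^2).
\end{equation}
Suppose that $C$ sits at 3 and omits $a$. Since $I_1$ does not beat $C$, (S) gives $|x_C-q_b|\leq\beta_1$. By \eqref{eq:depth},
\begin{equation}\label{eq:noa}
V_3(x_C)\leq\beta_1-\beta_3+O(\eps^2)\qquad\text{if $C$ sits at 3 and }a\notin C.
\end{equation}
Let $T=\{b,1,2\}$. If $T\in\cC$, it meets $I_3$ only in $b$, so $|x_T-q_b|=\beta_3$. It sits at 1 or at 2. Let $j$ be the other of these two outsiders. Since $I_j$ does not beat $T$, (S) gives $\beta_3\leq\beta_j$. Thus
\begin{equation}\label{eq:T}
|x_T-q_b|=\beta_3=\beta_2\qquad\text{if }T\in\cC.
\end{equation}

Exchanging the names $a$ and $b$, and also the names 1 and 3, turns $(\delta_1,\delta_2,\delta_3)$ into $(-10,0,1)$. It preserves \eqref{eq:angles}, the conclusions of Steps 3 and 4, and the order $\delta_1<\delta_2<\delta_3$. We call this the \emph{mirror} naming. Everything in Step 5 holds under either naming.

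\medskip
\noindent\textbf{Step 6:} \emph{Under one of the two namings, the limits}
\[
\sigma=\lim\frac{\alpha_2-\alpha_3}{\eps},\qquad\tau=\lim\frac{\beta_3-\beta_1}{\eps}
\]
\emph{satisfy $\sigma>0$ and $\tau\leq\sigma/10$.}

We may assume that these limits exist, as do their mirror images $\sigma'=\lim(\beta_2-\beta_1)/\eps$ and $\tau'=\lim(\alpha_1-\alpha_3)/\eps$. By \eqref{eq:sum}, $\tau=0$ implies $\sigma=10$, and $\tau'=0$ implies $\sigma'=1$. In either case we are done. So assume $\tau,\tau'>0$.

Let $y$ be the point of $B_3$ nearest to $q_a$. Then $|y-q_a|\leq\alpha_3<\alpha_1$, so $(y;\{a,2,3\})$ beats $I_1$. Let $C$ answer it. Voter 3 is indifferent between $y$ and $x_O$, so by Step 4 $C$ sits at some $i$.

Suppose that $i=3$. The choice of $y$ gives $a\notin C$. Then \eqref{eq:noa} and $\tau>0$ give $V_3(x_C)<0$, which is impossible. So $i\in\{1,2\}$, and $3\notin C$ by (S).

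Suppose that $a\in C$. Then $|x_C-q_a|<\alpha_3$. Since $C$ does not beat $I_3$, we must have $|x_C-q_b|\geq\beta_3$. Subtracting and using \eqref{eq:diff} gives $\delta_i\geq\delta_3$, which is false.

Hence $C=T$, and $\beta_2=\beta_3$ by \eqref{eq:T}. The same argument under the mirror naming gives $\alpha_1=\alpha_2$. Now \eqref{eq:sum} gives $\sigma=10$ and $\tau=1$, as required.

\medskip
\noindent\textbf{Step 7:} \emph{Some proposal upsets $K$.}

Adopt the naming given by Step 6. Let $f=1$ if $T$ belongs to $\cC$ and sits at 2, and let $f=2$ otherwise. Let $f'$ be the other element of $\{1,2\}$. Our challenger's coalition is $D=\{a,3,f\}$.

\emph{The challenger's point.} Put $U(x)=\alpha_2-|x-q_a|$. By \eqref{eq:depth},
\[
U(x)+V_3(x)\leq\sigma\eps+o(\eps)
\]
for all $x$, and the sum is $\sigma\eps+o(\eps)$ on $[q_a,q_3]$. Let $Q=\{a,b,3,f'\}$. If $Q\in\cC$, then along a subsequence either $U(x_Q)\leq0.55\,\sigma\eps$ or $V_3(x_Q)\leq0.55\,\sigma\eps$. Set $\theta=1/4$ in the first case. Set $\theta=3/4$ in the second case, and also if $Q\notin\cC$.

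Let $y_0\in[q_a,q_3]$ satisfy $V_3(y_0)=\theta\sigma\eps$. Write the component of $p_2$ orthogonal to $n_3$ as $\mu e$, where $\mu>0$ and $|e|=1$. Define
\[
y=y_0+\xi e,\qquad\xi=\sqrt{0.3\,\sigma\rho\,\eps}.
\]
For $q\in\{q_a,q_3\}$ we have $\ip{e}{y_0-q}=O(\eps)$, and $|y_0-q|$ tends to $\rho$ or to $L_3-\rho>\rho$. Therefore
\[
|y-q|-|y_0-q|\leq\frac{\xi^2+2\xi\ip{e}{y_0-q}}{2|y_0-q|}\leq0.15\,\sigma\eps+o(\eps).
\]
It follows that
\begin{equation}\label{eq:margins}
U(y)\geq(0.85-\theta)\sigma\eps-o(\eps),\qquad
V_3(y)\geq(\theta-0.15)\sigma\eps-o(\eps).
\end{equation}
The two coefficients are $0.6$ and $0.1$ in some order. In particular, if $Q\in\cC$, then $a$ or 3 strictly prefers $y$ to $x_Q$.

Let $y'$ be the projection of $y$ onto $H(D)$. The proposal $(y';D)$ beats $I_{f'}$, because their only common member is $a$ and $|y'-q_a|<\alpha_2\leq\alpha_{f'}$. Let $C$ answer it. Then $D\not\subseteq C$ by (P2), and every voter in $C\cap D$ strictly prefers $x_C$ to $y$. Since $V_3(y)>0$, Step 4 shows that $C$ sits at some $i$.

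\emph{The answer does not sit at 3.} Suppose that it does. Then $V_3(x_C)>V_3(y)$. By \eqref{eq:noa} and \eqref{eq:margins}, $a\in C$, and so $f\notin C$. This leaves $I_3$, $Q$ and $\{a,3,f'\}$. The first has $V_3(x_3)=0$. The second is excluded by the choice of $\theta$. The third meets $I_f$ only in $a$, so $|x_C-q_a|=\alpha_f\geq\alpha_2>|y-q_a|$. None of them is an answer.

\emph{The answer is $T$.} We now have $i\in\{1,2\}$, so $3\notin C$ by (S). By \eqref{eq:depth} and \eqref{eq:margins},
\[
|x_C-q_a|\geq\alpha_2-O(\eps^2)>|y-q_a|,
\]
so $a\notin C$. Hence $C=T$ and $C\cap D=\{f\}$.

\emph{It does not sit at 2.} In that case $f=1$. But $y\to\rho n_3$ and $x_T\to\rho n_2$, and voter 1 strictly prefers $\rho n_3$ to $\rho n_2$ by \eqref{eq:angles}.

\emph{It does not sit at 1.} In that case $f=2$. Write $z=x_T$. By \eqref{eq:T}, and because $z\in B_1$,
\[
|z-q_b|+|z-q_1|\leq\beta_3+r_1=|q_b-q_1|+\tau\eps+o(\eps).
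\]
Let $z_0$ be the projection of $z$ onto $[q_b,q_1]$, and let $\zeta=|z-z_0|$. Both points tend to $\rho n_1$, so $z_0$ is interior to the segment. Since $|z-q_1|\geq|z_0-q_1|$, the last display gives
\[
\frac{\zeta^2}{2\rho+o(1)}=|z-q_b|-|z_0-q_b|\leq\tau\eps+o(\eps).
\]
Hence $\zeta^2\leq0.2\,\sigma\rho\,\eps+o(\eps)$, and so $\xi-\zeta\geq c\sqrt\eps$ for some constant $c>0$.

The distances $|z_0-q_b|$ and $|y_0-q_a|$ are both $\beta_3+O(\eps)$. We may therefore write
\[
y=\beta_3n_3+\xi e+O(\eps),\qquad z=\beta_3n_1+\eta+O(\eps),
\]
where $\eta\perp n_1$ and $|\eta|\leq\zeta$. In particular $|z|^2-|y|^2=O(\eps)$. By \eqref{eq:angles}, $\ip{n_1}{p_2}=\ip{n_3}{p_2}$, so the component of $p_2$ orthogonal to $n_1$ also has length $\mu$. Consequently
\[
|z-q_2|^2-|y-q_2|^2=2\ip{y-z}{p_2}+O(\eps)\geq2\mu(\xi-\zeta)-O(\eps)>0.
\]
Voter 2 strictly prefers $y$ to $x_T$, so $T$ is not an answer.

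Thus $(y';D)$ beats a member of $K$ and nothing answers it. This contradicts the assumption that $K$ is a competitive solution, and proves the theorem.\qed

\end{document}
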